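\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ff}[1]{[\![#1]\!]}
\newcommand{\tri}[2]{\{#1\}\mbox{-}\{#2\}}
\newcommand{\bind}{{\scriptstyle\rightarrow}}
\newcommand{\key}[1]{\mathsf{#1}}
\newcommand{\letin}[2]{\key{let}\;#1\;\key{in}\;#2}
\newcommand{\Heap}{\mathit{Heap}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\wrong}{\mathit{wrong}}
\newcommand{\semp}{\mathit{emp}}
\newcommand{\strue}{\mathit{true}}
\newcommand{\comm}{\key{comm}}
\newcommand{\dom}{\key{dom}}
\newcommand{\fv}{\key{fv}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[A Short Proof of Soundness for Separation-logic Typing]
{A Short Proof of Soundness and Coherence for Separation-logic Typing with Higher-order Frame Rules}
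\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Separation logic, frame rules, logical relations}

\begin{abstract}
Birkedal, Torp-Smith and Yang gave a sound and coherent semantics to a separation-logic type system with frame rules of every order, and extended it to the conjunction rule for precise invariants. We give one short, elementary proof of both results, for the original model. It rests on the fact that the relation interpreting a Hoare triple is a Kripke function space between two non-monotone families of relations.
\end{abstract}

\maketitle

\section{Introduction}

The frame rule of separation logic~\cite{Rey02} extends the specification of a command by an invariant about memory that the command leaves alone. Higher-order frame rules do the same for procedures: a client can be verified without knowing the invariant of the module it will be linked with. Such rules are delicate. Already at second order they are unsound together with the conjunction rule, unless invariants are restricted~\cite{OYR04}.

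Birkedal, Torp-Smith and Yang~\cite{BTY} obtained frame rules of all orders as subtyping rules in a type system for idealized algol with heaps. Their main result is that this system has a sound interpretation by families of partial equivalence relations, that the interpretation agrees with the standard semantics of programs, and that it does not depend on typing derivations. They also prove this for a variant with the conjunction rule and precise invariants. Our aim is a simpler proof of these results (Theorems~\ref{thm:main} and~\ref{thm:conj}), with the same language and the same relations.

Here is the idea. Types denote relations indexed by an invariant $r$, and a function type is tested at every extension $r*s$ of $r$. Such a function space is monotone in $r$ \emph{whether or not its domain and codomain are}. We may therefore form the function space from ``heaps in $p*r$'' to ``sets of heaps within $q*r$'', although neither family is monotone. The result turns out to be exactly the relation that \cite{BTY} assigns to the triple $\tri{p}{q}$. This has three consequences.

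First, triples need no theory of their own. The ordinary frame rule, the rule of Consequence and the distribution of invariants over triples are instances of the corresponding laws for function types.

Second, by currying, every typing rule can be checked at a single invariant $r$. For commands the check is the usual soundness argument of Hoare logic, and it does not use locality.

Third, the check can be made directly on the standard meaning of a term, which does not mention derivations. Coherence is then immediate, and the conjunction rule costs one more case, with no second model to analyse.

Sections~\ref{sec:storage} and~\ref{sec:language} recall the assertions and the type system. Section~\ref{sec:semantics} contains the proof, and Section~\ref{sec:conj} adds the conjunction rule. Section~\ref{sec:related} compares the proof with earlier ones and credits the ideas it borrows. We assume only basic facts about cpos and continuous functions.

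\section{Storage Model and Assertion Language}\label{sec:storage}

Let $\Val$ be the integers, $\Loc$ the positive integers, and $\Heap$ the set of finite partial functions from $\Loc$ to $\Val$. We write $h\#h'$ when two heaps have disjoint domains, and then $h\cdot h'$ for their union. A \emph{predicate} is a set of heaps. Put $\semp=\{[\,]\}$, $\strue=\Heap$, and
\[
p*q=\{h\cdot h' \mid h\in p,\ h'\in q,\ h\#h'\}.
\]
The operation $*$ is associative and commutative, has unit $\semp$, and preserves unions in each argument.

Expressions $E$ are built from integer variables $i$, the constants $0,1$, and $+,-$. Assertions $P,Q$ are built from $E=E'$, $E\mapsto E'$, $\key{emp}$ and $\key{true}$ by $*$ and the classical connectives and quantifiers. An environment $\eta$ assigns integers to the variables, and gives the usual meanings $\ff{E}_\eta\in\Val$ and $\ff{P}_\eta\subseteq\Heap$. In particular, if $E$ and $E'$ have values $m$ and $v$, then $E\mapsto E'$ holds only of the one-cell heap $[m\bind v]$, and of no heap if $m\notin\Loc$. We abbreviate $\exists i.\,E\mapsto i$, with $i$ fresh, to $E\mapsto-$.

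In \cite{BTY} judgments also carry a finite set of integer variables in scope. Meanings depend only on the values of free variables, so we omit this set and use total environments.

\section{Programming Language}\label{sec:language}

The language is call-by-name, and its variables are immutable. Its types and terms are
\begin{align*}
\theta &::= \tri{P}{Q} \mid \theta\otimes P \mid \Pi_i\theta \mid \theta\to\theta,\\
M,N &::= x \mid \lambda x{:}\theta.M \mid MN \mid \lambda i.M \mid ME \mid \key{fix}\,M \mid \key{ifz}\,E\,M\,N \mid \key{skip} \mid M;N\\
&\quad\ \mid \letin{i=\key{new}}{M} \mid \letin{i=[E]}{M} \mid \key{free}(E) \mid [E]:=E'.
\end{align*}
The type $\theta\otimes P$ is $\theta$ extended with the invariant $P$. Bound variables are renamed as needed. The typing rules are the following, where $\Gamma$ assigns types to identifiers $x$.
\begin{gather*}
\frac{\Gamma(x)=\theta}{\Gamma\vdash x:\theta}
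\qquad
\frac{\Gamma,x{:}\theta\vdash M:\theta'}{\Gamma\vdash\lambda x{:}\theta.M:\theta\to\theta'}
\qquad
\frac{\Gamma\vdash M:\theta\to\theta'\quad\Gamma\vdash N:\theta}{\Gamma\vdash MN:\theta'}
\\[1ex]
\frac{\Gamma\vdash M:\theta}{\Gamma\vdash\lambda i.M:\Pi_i\theta}\ (i\notin\fv(\Gamma))
\qquad
\frac{\Gamma\vdash M:\Pi_i\theta}{\Gamma\vdash ME:\theta[E/i]}
\qquad
\frac{\Gamma\vdash M:\theta\to\theta}{\Gamma\vdash\key{fix}\,M:\theta}
\\[1ex]
\frac{\Gamma\vdash M:\theta\quad\theta\preceq\theta'}{\Gamma\vdash M:\theta'}
\qquad
\frac{\Gamma\vdash M:\tri{P\wedge E{=}0}{Q}\quad\Gamma\vdash N:\tri{P\wedge E{\neq}0}{Q}}
     {\Gamma\vdash\key{ifz}\,E\,M\,N:\tri{P}{Q}}
\\[1ex]
\Gamma\vdash\key{skip}:\tri{P}{P}
\qquad
\frac{\Gamma\vdash M:\tri{P}{P'}\quad\Gamma\vdash N:\tri{P'}{Q}}{\Gamma\vdash M;N:\tri{P}{Q}}
\\[1ex]
\Gamma\vdash\key{free}(E):\tri{E\mapsto-}{\key{emp}}
\qquad
\Gamma\vdash[E]:=E':\tri{E\mapsto-}{E\mapsto E'}
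\\[1ex]
\frac{\Gamma\vdash M:\tri{(i\mapsto-)*P}{Q}}{\Gamma\vdash\letin{i=\key{new}}{M}:\tri{P}{Q}}\ (i\notin\fv(\Gamma,P,Q))
\\[1ex]
\frac{\Gamma\vdash M:\tri{(E\mapsto i)*P}{Q}}{\Gamma\vdash\letin{i=[E]}{M}:\tri{\exists i.\,((E\mapsto i)*P)}{Q}}\ (i\notin\fv(\Gamma,E,Q))
\end{gather*}
Subtyping $\preceq$ is the least preorder that satisfies the rules below, where $\simeq$ means subtyping in both directions.
\begin{itemize}
\item \emph{Structural rules.} The constructor $\to$ is contravariant on the left and covariant on the right, and $\Pi_i(-)$ and $(-)\otimes P$ are covariant.
\item \emph{Consequence.} $\tri{P}{Q}\preceq\tri{P'}{Q'}$ if $\ff{P'}_\eta\subseteq\ff{P}_\eta$ and $\ff{Q}_\eta\subseteq\ff{Q'}_\eta$ for all $\eta$.
\item \emph{Generalized frame rule.} $\theta\preceq\theta\otimes P$.
\item \emph{Distribution.} With $i\notin\fv(P)$ in the last axiom,
\begin{align*}
\tri{P'}{Q}\otimes P&\simeq\tri{P'*P}{Q*P}, &
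(\theta\to\theta')\otimes P&\simeq(\theta\otimes P)\to(\theta'\otimes P),\\
(\theta\otimes Q)\otimes P&\simeq\theta\otimes(Q*P), &
(\Pi_i\theta)\otimes P&\simeq\Pi_i(\theta\otimes P).
\end{align*}
\end{itemize}
Frame rules of each order arise by adding an invariant and distributing it. For example, the second-order rule is
\[
\tri{P_1}{Q_1}\to\tri{P_2}{Q_2}\ \preceq\ \tri{P_1*P}{Q_1*P}\to\tri{P_2*P}{Q_2*P}.
\]

\section{Semantics}\label{sec:semantics}

Fix a set $W$ of predicates that contains all singletons, in particular $\semp$, and is closed under $*$. The letters $r,s$ range over $W$. We allow the type $\theta\otimes P$ when $\ff{P}_\eta\in W$ for all $\eta$. The system of Section~\ref{sec:language} is the case where $W$ is the set of all predicates. Section~\ref{sec:conj} uses another choice.

\subsection{Categories $\CC$ and $\cD$}

A \emph{family} $X$ on a set $A$ assigns to each $r$ a binary relation $X(r)$ on $A$. It is \emph{monotone} if $X(r)\subseteq X(r*s)$ for all $r,s$. Inclusions and products of families are taken at each $r$, and for $p\in W$ we put $(X\otimes p)(r)=X(p*r)$. For families $X,Y$ and functions $f,g$ we write
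\[
(f,g):X\to Y\quad\text{if}\quad (fa,gb)\in Y(r)\ \text{ for all $r$ and all $(a,b)\in X(r)$}.
\]
A \emph{per} is a symmetric and transitive relation. On a pointed cpo, it is \emph{admissible} if it contains $(\bot,\bot)$ and is closed under directed suprema.

The model of \cite{BTY} lives in two categories. An object of $\CC$ is a pointed cpo with a monotone family of admissible pers. A morphism $(A,R)\to(B,S)$ is a continuous $f:A\to B$ with $(f,f):R\to S$. The category $\cD$ identifies morphisms $f$ and $g$ when $(f,g):R\to S$.

We need just one construction. Let $X$ be any family on a set $A$, and $Y$ any family on a pointed cpo $B$. Let $F$ be a pointed cpo of functions from $A$ to $B$ in which $\bot$ and directed suprema are pointwise. Define a family on $F$ by
\[
(f,g)\in(X\Rightarrow Y)(r)\iff (fa,gb)\in Y(r*s)\ \text{ for all $s$ and all $(a,b)\in X(r*s)$}.
\]

\begin{lem}\label{lem:arrow}
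The following hold, with no monotonicity assumption on $X$ or $Y$.
\begin{enumerate}
\item[(a)] $X\Rightarrow Y$ is monotone.
\item[(b)] $(X\Rightarrow Y)\otimes p=(X\otimes p)\Rightarrow(Y\otimes p)$.
\item[(c)] If $X'\subseteq X$ and $Y\subseteq Y'$, then $(X\Rightarrow Y)\subseteq(X'\Rightarrow Y')$.
\item[(d)] If $X$ consists of pers and $Y$ of admissible pers, then $X\Rightarrow Y$ consists of admissible pers.
\item[(e)] Let $Z$ be a monotone family and let $f,g$ map its carrier to $F$. Then $(f,g):Z\to(X\Rightarrow Y)$ if and only if $(fza,\,gz'b)\in Y(r)$ for all $r$, all $(z,z')\in Z(r)$ and all $(a,b)\in X(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Every extension of $r*s$ is an extension of $r$. (b) At $r$, both sides test $X$ and $Y$ at the invariants $p*r*s$. Part (c) is immediate.

(d) Symmetry is inherited from $X$ and $Y$, and admissibility from $Y$, pointwise. For transitivity, let $(f,g)$ and $(g,k)$ be related at $r$, and let $(a,b)\in X(r*s)$. Then $(b,b)\in X(r*s)$, so $Y(r*s)$ relates $fa$ to $gb$ and $gb$ to $kb$.

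(e) For ``only if'', take $s=\semp$. For ``if'', a pair in $Z(r)$ lies in every $Z(r*s)$, so the hypothesis applies at $r*s$.
\end{proof}

For objects $(A,R)$ and $(B,S)$, take $F$ to be the cpo $[A\to B]$ of continuous functions. Then $R\Rightarrow S$ is the exponential of \cite{BTY}. (The definition there also asks that $f$ and $g$ be related to themselves, which is automatic by (d).)

We turn to triples. Let $O$ be the powerset of $\Heap\cup\{\wrong\}$, ordered by inclusion. A \emph{command} is a function $c:\Heap\to O$ such that
\begin{equation}\label{eq:local}
h\#h_0\ \text{ and }\ \wrong\notin c(h)\quad\Longrightarrow\quad c(h\cdot h_0)\subseteq c(h)*\{h_0\}.
\end{equation}
This combines safety monotonicity and the frame property~\cite{YO02}. Arbitrary pointwise unions preserve \eqref{eq:local}, so the commands form a pointed cpo $\comm$ with pointwise $\bot$ and suprema. For predicates $p,q$, the family $T_{p,q}$ of \cite{BTY} relates commands $c,c'$ at $r$ when
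\begin{enumerate}
\item[(i)] $c(h)\subseteq q*r$ and $c'(h)\subseteq q*r$ for all $h\in p*r$, and
\item[(ii)] $c(h)=c'(h)$ for all $h\in p*r*\strue$.
\end{enumerate}
Define families on $\Heap$ and on $O$ by
\[
\In_p(r)=\{(h,h)\mid h\in p*r\},\qquad \Out_q(r)=\{(u,u)\mid u\subseteq q*r\}.
\]
The first consists of pers and the second of admissible pers. In general neither is monotone.

\begin{lem}\label{lem:triple}
On $\comm$ we have $T_{p,q}=(\In_p\Rightarrow\Out_q)$.
\end{lem}

\begin{proof}
The right side relates $c,c'$ at $r$ when $c(h)=c'(h)\subseteq q*r*s$ for all $s$ and all $h\in p*r*s$. Taking $s=\semp$ gives (i), and letting $s$ range over singletons gives (ii). Conversely, assume (i) and (ii), and let $h=h_1\cdot h_0$ with $h_1\in p*r$ and $h_0\in s$. Then $c(h)=c'(h)$ by (ii), and $c(h)\subseteq c(h_1)*\{h_0\}\subseteq q*r*s$ by (i) and \eqref{eq:local}.
\end{proof}

\subsection{Interpretation of the Language}\label{sec:interp}

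A type $\theta$ denotes a cpo $D_\theta$ and, for each $\eta$, a family $R_\theta^\eta$ on it. The following is the interpretation of \cite{BTY}, with the first line rewritten by Lemma~\ref{lem:triple}.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{type} & \text{cpo} & \text{family}\\[0.5ex]\hline\\[-2ex]
\tri{P}{Q} & \comm & \In_{\ff{P}_\eta}\Rightarrow\Out_{\ff{Q}_\eta}\\[0.5ex]
\theta\to\theta' & [D_\theta\to D_{\theta'}] & R_\theta^\eta\Rightarrow R_{\theta'}^\eta\\[0.5ex]
\theta\otimes P & D_\theta & R_\theta^\eta\otimes\ff{P}_\eta\\[0.5ex]
\Pi_i\theta & (D_\theta)^{\Val} & \prod_{n\in\Val}R_\theta^{\eta[i\bind n]}
\end{array}
\]
A context $\Gamma$ denotes the product $(D_\Gamma,R_\Gamma^\eta)$ of the meanings of its types. The environment enters only through assertions, so two standard properties of assertions pass to types:
\begin{equation}\label{eq:subst}
R_\theta^{\eta[i\bind n]}=R_\theta^\eta\ \text{ if } i\notin\fv(\theta),
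\qquad
R_{\theta[E/i]}^\eta=R_\theta^{\eta[i\bind\ff{E}_\eta]}.
\end{equation}
The \emph{erasure} of a type is the simple type obtained by deleting invariants, replacing triples by a base type of commands, and reading $\Pi_i$ as a function type on integers. It determines $D_\theta$.

\begin{lem}\label{lem:types}
Each $(D_\theta,R_\theta^\eta)$ is an object of $\CC$. If $\theta\preceq\theta'$, then the two types have the same erasure and $R_\theta^\eta\subseteq R_{\theta'}^\eta$ for all $\eta$.
\end{lem}

\begin{proof}
The first claim is by induction on $\theta$. Lemma~\ref{lem:arrow}(a,d) covers both triples and function types, and products and $\otimes$ plainly preserve objects.

The second is by induction on the derivation. Every rule preserves equality of erasures, and inclusion is a preorder. The generalized frame rule is the monotonicity just proved. Consequence and the structural rule for $\to$ are Lemma~\ref{lem:arrow}(c). The other structural rules hold because products and $\otimes$ preserve inclusions. Distribution over $\to$ and over triples is Lemma~\ref{lem:arrow}(b), since $\In_p\otimes r=\In_{p*r}$ and $\Out_q\otimes r=\Out_{q*r}$. The last two axioms hold because $(X\otimes q)\otimes p=X\otimes(q*p)$ and $\otimes$ commutes with products.
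\end{proof}

Next we recall the standard semantics of terms. It uses six operations, where $c,d\in\comm$ and $k\in\comm^{\Val}$:
\begin{align*}
\mathit{skip}(h)&=\{h\},\\
\mathit{seq}(c,d)(h)&=(c(h)\cap\{\wrong\})\cup\textstyle\bigcup\{d(h')\mid h'\in c(h)\cap\Heap\},\\
\mathit{new}(k)(h)&=\textstyle\bigcup\{k(n)([n\bind v]\cdot h)\mid n\in\Loc\setminus\dom(h),\ v\in\Val\},\\
\mathit{read}_m(k)(h)&=k(h(m))(h),\\
\mathit{free}_m(h)&=\{h|_{\dom(h)\setminus\{m\}}\},\\
\mathit{write}_{m,v}(h)&=\{h[m\bind v]\}.
\end{align*}
The last three return $\{\wrong\}$ instead when $m\notin\dom(h)$.

These operations are continuous, as they preserve nonempty unions in each argument. They also yield commands. Indeed, let $e$ be the result of one of them, with $\wrong\notin e(h)$ and $h\#h_0$. For $\mathit{skip}$, $\mathit{free}$ and $\mathit{write}$ we have $e(h\cdot h_0)=e(h)*\{h_0\}$. For the other three, $e(h\cdot h_0)$ is a union of sets $d(h'\cdot h_0)$, where $d$ is a command and $d(h')\subseteq e(h)$. (For $\mathit{seq}$ this uses \eqref{eq:local} for the first argument.) By \eqref{eq:local}, each such set lies in $e(h)*\{h_0\}$.

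If $\Gamma\vdash M:\theta$ is derivable, then erasing the derivation gives a simple typing of $M$, by Lemma~\ref{lem:types}. Since binders are annotated, $\Gamma$ and $M$ determine the simple types of all subterms. So recursion on $M$ alone defines a continuous function $\ff{M}_\eta:D_\Gamma\to D_\theta$, the \emph{standard meaning} of $M$:
\begin{gather*}
\ff{x}_\eta\rho=\rho(x),\qquad
\ff{\lambda x{:}\theta.M}_\eta\rho=\lambda a.\,\ff{M}_\eta\rho[x\bind a],\qquad
\ff{MN}_\eta\rho=(\ff{M}_\eta\rho)(\ff{N}_\eta\rho),\\
\ff{\lambda i.M}_\eta\rho=\lambda n.\,\ff{M}_{\eta[i\bind n]}\rho,\qquad
\ff{ME}_\eta\rho=(\ff{M}_\eta\rho)(\ff{E}_\eta),\\
\ff{\key{fix}\,M}_\eta\rho=\textstyle\bigsqcup_j(\ff{M}_\eta\rho)^j(\bot),\qquad
\ff{\key{ifz}\,E\,M\,N}_\eta\rho=\text{if $\ff{E}_\eta=0$ then $\ff{M}_\eta\rho$ else $\ff{N}_\eta\rho$},\\
\ff{\key{skip}}_\eta\rho=\mathit{skip},\qquad
\ff{M;N}_\eta\rho=\mathit{seq}(\ff{M}_\eta\rho,\ff{N}_\eta\rho),\\
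\ff{\letin{i=\key{new}}{M}}_\eta\rho=\mathit{new}(\ff{\lambda i.M}_\eta\rho),\qquad
\ff{\letin{i=[E]}{M}}_\eta\rho=\mathit{read}_{\ff{E}_\eta}(\ff{\lambda i.M}_\eta\rho),\\
\ff{\key{free}(E)}_\eta\rho=\mathit{free}_{\ff{E}_\eta},\qquad
\ff{[E]:=E'}_\eta\rho=\mathit{write}_{\ff{E}_\eta,\ff{E'}_\eta}.
\end{gather*}

\begin{prop}\label{prop:terms}
If $\Gamma\vdash M:\theta$ is derivable, then $(\ff{M}_\eta,\ff{M}_\eta):R_\Gamma^\eta\to R_\theta^\eta$ for all $\eta$.
\end{prop}

\begin{proof}
We use induction on the derivation. Fix $\eta$, $r$ and $(\rho,\rho')\in R_\Gamma^\eta(r)$. The family $R_\Gamma^\eta$ is monotone. So by Lemma~\ref{lem:arrow}(e), a judgment of function or triple type, whether premise or conclusion, is tested just on arguments related at $r$. Thus $r$ stays fixed throughout, and ``related'' means related at $r$.

Variables are immediate, and subsumption is Lemma~\ref{lem:types}. For $\lambda x{:}\theta.M$, related arguments extend $\rho,\rho'$ to related environments, to which the premise applies. For $MN$, the first premise applies to the related pair given by the second. For $\lambda i.M$, use the premise at each $\eta[i\bind n]$, and for $ME$, take the component $\ff{E}_\eta$; in both cases the families match by \eqref{eq:subst}. For $\key{fix}\,M$, the iterates of $\ff{M}_\eta\rho$ and $\ff{M}_\eta\rho'$ from $\bot$ are related by induction, and so are their suprema by admissibility.

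The remaining rules conclude a triple. Let $p,q$ be the meanings of its pre- and postcondition, and let $e,e'$ be the meanings of the term at $\rho,\rho'$. We must show that
\begin{equation}\label{eq:goal}
e(h)=e'(h)\subseteq q*r\qquad\text{for all } h\in p*r,
\end{equation}
and we have the same statement for each premise. Where $E$ occurs, put $m=\ff{E}_\eta$.
\begin{itemize}
\item \emph{Skip.} Both sides are $\{h\}$, and $p=q$.
\item \emph{Conditional.} Both sides take the same branch, whose precondition denotes $p$.
\item \emph{Sequencing.} By the first premise, the two first commands return the same subset of $\ff{P'}_\eta*r$. By the second, the two second commands agree on each heap in that set, with results inside $q*r$. Take the union.
\item \emph{Disposal and update.} Here $h=[m\bind v]\cdot h_0$ with $h_0\in r$. Both sides are $\{h_0\}$ for disposal, and $\{[m\bind\ff{E'}_\eta]\cdot h_0\}$ for update. These lie inside $q*r$.
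\item \emph{Allocation.} For $n\in\Loc\setminus\dom(h)$ and $v\in\Val$, the heap $[n\bind v]\cdot h$ lies in $\ff{(i\mapsto-)*P}_{\eta[i\bind n]}*r$. Apply the premise at $\eta[i\bind n]$, and take the union over $n$ and $v$.
\item \emph{Lookup.} For some $n$, the heap $h$ lies in $\ff{(E\mapsto i)*P}_{\eta[i\bind n]}*r$. Hence $h(m)=n$, and the premise at $\eta[i\bind n]$ gives \eqref{eq:goal}.
\end{itemize}
In the last two cases, the side conditions ensure that changing $\eta$ at $i$ affects neither $R_\Gamma^\eta$ nor $q$, nor $p$ for allocation, nor $m$ for lookup.
\end{proof}

\subsection{Adequacy}

In \cite{BTY}, meanings of terms are defined on \emph{derivations}. A syntax-directed rule is interpreted by the corresponding clause of Section~\ref{sec:interp}, applied to the meanings of its premises. Subsumption composes with the identity function, regarded as a map between the two types. The result must be a morphism of $\CC$, and the official meaning is its class in $\cD$. We can now prove the main theorem of that paper.

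\begin{thm}\label{thm:main}
For every environment $\eta$, the following hold.
\begin{enumerate}
\item \emph{Soundness.} Types denote objects of $\CC$, and derivable subtypings denote morphisms given by identity functions. Every derivation of $\Gamma\vdash M:\theta$ denotes a morphism $(D_\Gamma,R_\Gamma^\eta)\to(D_\theta,R_\theta^\eta)$ of $\CC$, and hence of $\cD$.
\item \emph{Adequacy.} The function underlying this morphism of $\CC$ is the standard meaning $\ff{M}_\eta$.
\item \emph{Coherence.} All derivations of a judgment have the same meaning, in $\CC$ and in $\cD$.
\end{enumerate}
In particular, if $\vdash M:\tri{P}{Q}$ and $h\in\ff{P}_\eta$, then the standard meaning of $M$ does not go wrong on $h$, and all its final heaps lie in $\ff{Q}_\eta$.
\end{thm}

\begin{proof}
The claims on types and subtyping are Lemma~\ref{lem:types}. By induction, the function assigned to a derivation is $\ff{M}_\eta$, since each step is either the defining clause of $\ff{M}_\eta$ or the identity. This function is a morphism by Proposition~\ref{prop:terms}, and it does not depend on the derivation. The last assertion is \eqref{eq:goal} at $r=\semp$.
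\end{proof}

The proof did not need the categorical structure of $\CC$ and $\cD$, but Lemma~\ref{lem:arrow} contains it. Products are pointwise. Part (e) says that currying of continuous functions preserves and reflects both being a morphism and being identified in $\cD$, so both categories are cartesian closed. Part (b) says that invariant extension preserves exponentials.

\section{Conjunction Rule}\label{sec:conj}

A predicate $r$ is \emph{precise} if no heap has two different subheaps in $r$. The system $\mathbf{T}$ of \cite{BTY} allows $\theta\otimes P$ only when every $\ff{P}_\eta$ is precise, and adds the rule
\[
\frac{\Gamma\vdash M:\tri{P_1}{Q_1}\qquad\Gamma\vdash M:\tri{P_2}{Q_2}}
     {\Gamma\vdash M:\tri{P_1\wedge P_2}{Q_1\wedge Q_2}}.
\]
Its model is indexed by precise predicates. The new rule is interpreted by combining the meanings of the premises with
\[
\mathit{con}(c,d)(h)=(c(h)\cap d(h))\cup\bigl((c(h)\cup d(h))\cap\{\wrong\}\bigr).
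\]
Singletons are precise. If $r$ and $s$ are precise, so is $r*s$, since a subheap in $r*s$ is the union of the unique subheaps in $r$ and in $s$. So we may take $W$ to be the precise predicates, and Section~\ref{sec:semantics} then describes exactly this model.

\begin{thm}\label{thm:conj}
With $W$ the set of precise predicates, Theorem~\ref{thm:main} holds for $\mathbf{T}$.
\end{thm}

\begin{proof}
When erasing a derivation, keep one premise of each conjunction step. It remains to add a case to each of two inductions.

In Proposition~\ref{prop:terms}, both premises and the conclusion concern the same commands $e,e'$. Let $p_j,q_j$ be the meanings of $P_j,Q_j$. A heap $h\in(p_1\cap p_2)*r$ lies in both $p_j*r$, so
\[
e(h)=e'(h)\subseteq(q_1*r)\cap(q_2*r)=(q_1\cap q_2)*r.
\]
The last equality holds because a heap has at most one subheap in $r$.

In Theorem~\ref{thm:main}, both premises denote $\ff{M}_\eta$ by induction, and $\mathit{con}(c,c)=c$.
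\end{proof}

\section{Related Work}\label{sec:related}

The type system, the model, the theorems, and the idea of reading frame rules as Kripke monotonicity are due to Birkedal, Torp-Smith and Yang~\cite{BTY}. They describe their construction as a Kripke quotient in the sense of Mitchell and Moggi~\cite{MM91}. Theirs is the only earlier proof of these theorems that we know. It establishes cartesian closure of $\CC$ and of $\cD$, treats triples by a separate functor, and shows that invariant extension, the quotient functor and the forgetful functor preserve the relevant structure. For $\mathbf{T}$ it transfers this development to a second pair of categories, and proves that $\mathit{con}$ preserves locality and is a morphism. Here Lemmas~\ref{lem:arrow} and~\ref{lem:triple} replace the structural development, and $\mathit{con}$ is only ever applied to equal arguments. We also verify the rules for the six imperative operations, which are stated there without proof.

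Quantifying over frames in the meaning of a triple, now called baking in the frame rule, is the main later simplification of this kind of model. We take it from Birkedal and Yang~\cite{BY08}; see also~\cite{BRSY08,SBRY11}, and~\cite{LDA26} for a recent categorical account. Those papers construct different models for different logics, and the logics of \cite{BY08} and \cite{SBRY11} must exclude the conjunction rule. Viewing triples as arrows also has precedents. Jensen, Benton and Kennedy~\cite{JBK13} express triples by implications in a continuation-passing specification logic. In the calculus of Chargu\'eraud and Pottier~\cite{CP08}, functions consume and return capabilities.

Interpreting terms first, and then reading typing as a property of their meanings, is Reynolds's extrinsic view of types~\cite{Rey00}. It already underlies the coherence argument of \cite{BTY}, and Melli\`es and Zeilberger~\cite{MZ15} develop it categorically. The restriction to precise invariants comes from O'Hearn, Yang and Reynolds~\cite{OYR04}. Gotsman, Berdine and Cook~\cite{GBC11} treat precise and imprecise invariants in a single proof for concurrent separation logic.

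What we add is the way these ideas are combined. The baked-in quantifier and the Kripke exponential become one operator once monotonicity of its arguments is dropped. Singleton frames then show that this operator gives the original binary relations, for arbitrary and for precise invariants alike.

\section{Conclusion and Future Directions}

Soundness, adequacy and coherence of separation-logic typing follow from one lemma about function spaces and a rule-by-rule check at a fixed invariant. Locality of commands is needed only to match the definitions of \cite{BTY}, and precision only for one equality of predicates.

Like the original, the proof concerns heaps that store integers. With stored procedures and nested triples the invariants are themselves recursively defined~\cite{SBRY11}, and we leave open how much of the argument carries over.

\end{document}
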